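\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\cW}{{\cal W}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\begin{document}
\title{Limits on Anomalous Couplings from Sum Rules for Higgs and
Gauge Boson Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive inequalities that bound the coefficients of the ``blind''
dimension--6 operators by better measured quantities. They hold for
custodially symmetric new physics, weakly or strongly coupled, that has
no states in exotic weak--isospin channels and has the high energy
behavior assumed in current algebra sum rules. Nothing is assumed about
the relative size of the coefficients, and the mass scale of the new
states does not appear. For these theories, published data imply
$|\lambda_\gamma|<7.8\times10^{-5}$ and
$-0.016<\Delta\kappa_\gamma<0.0014$. These ranges are about 40 and 5
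times narrower than those of a combined fit to LHC Run 2 diboson data.
We also bound the Higgs coupling to transverse $W$ bosons.
\end{abstract}
\maketitle

The gauge boson propagators have now been tested at the level of
$10^{-3}$ to $10^{-4}$. The anomalous couplings $\Delta\kappa_\gamma$
and $\lambda_\gamma$ of the $WW\gamma$ vertex are known far less
precisely. In an $SU_L(2)\times U_Y(1)$ invariant effective Lagrangian
they are generated by ``blind'' operators, which leave the propagators
unchanged at tree level \cite{drghm,hisz}, so gauge invariance alone
does not transfer the better precision to them.

De Campos, Gonzalez--Garcia and Novaes \cite{source} showed that Higgs
boson production could limit $\Delta\kappa_\gamma$ more tightly than
gauge boson pair production, provided that four blind operators have
coefficients of equal magnitude. Fits to LHC data have since dispensed
with this assumption \cite{higgstgc}, but they leave some directions
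rather loose. The combined diboson analysis of Ref.\ \cite{fit} allows
$|\Delta\kappa_\gamma|\simeq0.04$ and
$|\lambda_\gamma|\simeq3\times10^{-3}$, and the CMS Collaboration has
recently improved the one--parameter limits \cite{cmswv}. Dispersion
relations give information of a different kind. At dimension six they
have been applied mainly to four--Higgs and fermionic operators
\cite{ch,bmt,guwang}.

In this Letter we show that they also restrict the blind operators, in a
class of theories specified below. Our main results are
\begin{align}
|\lambda_\gamma| &\le \cW \; ,
\label{res1}\\
(\Delta\kappa_\gamma)^2 &\le \frac{M_W^4}{\Lambda^4}\, f_W f_B \; ,
\qquad f_W,\,f_B\le0 \; ,
\label{res2}\\
\frac{M_W^4}{\Lambda^4}\Bigl(f_{WW}-\frac{f_W}{2}\Bigr)^2
&\le \xi\,(\cW-\lambda_\gamma) \; ,
\label{res3}
\end{align}
where $\cW$ is the oblique parameter measured in Drell--Yan production
\cite{bprs}, and $\kappa_V=1-\xi/2$ is the $HVV$ coupling relative to
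the Standard Model (SM).

Several ingredients are known. We use the Adler--Cabibbo--Radicati sum
rule \cite{cr}, the sum rule for $\xi$ \cite{ch}, and a backward Compton
dispersion relation \cite{bef}, whose large--$N$ form appears in the
pion bootstrap \cite{largeN}. The role of gauge boson exchange at
infinite energy was discussed in Ref.\ \cite{bmt}, and our $WW$ sum
rules are non--Abelian relatives of those for light--by--light
scattering \cite{pv}. For free heavy multiplets, Eq.\ (\ref{res1}) can
be read off from one--loop matching \cite{hlm}. To our knowledge, its
validity at strong coupling and the inequalities (\ref{res2}) and
(\ref{res3}) have not been published.

We begin with the $C$ and $P$ conserving Lagrangian \cite{hisz,bprs}
\begin{align}
{\cal L}_{\rm eff}={}&\frac{1}{\Lambda^2}\Bigl[
f_{WWW}\,{\rm Tr}[\hat W_\mu{}^\nu\hat W_\nu{}^\rho\hat W_\rho{}^\mu]
+\frac{f_{\Phi,2}}{2}\bigl(\partial_\mu(\Phi^\dagger\Phi)\bigr)^2
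\nonumber\\
&+(D_\mu\Phi)^\dagger
\bigl(f_W\hat W^{\mu\nu}+f_B\hat B^{\mu\nu}\bigr)(D_\nu\Phi)
\nonumber\\
&+\Phi^\dagger\bigl(f_{WW}\hat W_{\mu\nu}\hat W^{\mu\nu}
+f_{BB}\hat B_{\mu\nu}\hat B^{\mu\nu}\bigr)\Phi
\nonumber\\
&+f_{BW}\,\Phi^\dagger\hat B_{\mu\nu}\hat W^{\mu\nu}\Phi\Bigr]
\nonumber\\
&-\frac{\cW}{2M_W^2}(D^\mu W^a_{\mu\nu})^2
-\frac{\cY}{2M_W^2}(\partial^\mu B_{\mu\nu})^2 \; .
\label{lag}
\end{align}
Here $\Phi=(\phi^+,\phi^0)^T$, $\hat B_{\mu\nu}=i(g'/2)B_{\mu\nu}$,
$\hat W_{\mu\nu}=i(g/2)\sigma^aW^a_{\mu\nu}$, and
$[D_\mu,D_\nu]=\hat B_{\mu\nu}+\hat W_{\mu\nu}$. We write $\cO_i$ for
the operator that multiplies $f_i$. The other bosonic operators allowed
by custodial symmetry do not enter the amplitudes studied below. With
\begin{equation}
r_L=-\frac{M_W^2f_W}{2\Lambda^2}\,,\quad
r_R=-\frac{M_W^2f_B}{2\Lambda^2}\,,\quad
\hat S=-\frac{M_W^2f_{BW}}{\Lambda^2}\,,
\end{equation}
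the usual anomalous couplings are
\begin{equation}
\Delta\kappa_\gamma=\hat S-r_L-r_R\; ,\qquad
\lambda_\gamma=\frac{3g^2M_W^2}{2\Lambda^2}f_{WWW}\; ,
\label{dict}
\end{equation}
together with $\Delta g_1^Z=-r_L/\cos^2\theta_W$ and
$\xi=v^2f_{\Phi,2}/\Lambda^2$, where $M_W=gv/2$.

The coefficients do not depend on $v$, so we determine them in the
unbroken phase with a massless doublet. Each amplitude is taken at the
lowest order in $g$ and $g'$ at which the new sector contributes, and
loops of light particles are omitted. Besides unitarity, analyticity and
crossing, we make three hypotheses:
\begin{itemize}
\item $(i)$ The new sector couples to the SM only through the bosons. It
has a symmetry $SU_L(2)\times SU_R(2)$ under which $\Phi$ is a $(2,2)$,
and the hypercharge is $T_R^3+X$, where $X$ commutes with this group. As
a device we gauge $SU_R(2)$ with fields $R^a_\mu$ and coupling $g'$.

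\item $(ii)$ Pairs of $\Phi$, $W$ and $R$ produce no new states in the
exotic representations $(5,1)$, $(4,2)$, $(2,4)$ and $(3,3)$.

\item $(iii)$ At vanishing momentum transfer and $|s|\to\infty$, the
amplitudes grow more slowly than $s$, apart from the exchange of a
single electroweak gauge boson. For helicity conserving $W^3$ exchange
this term is
\begin{equation}
\cM_{\rm ex}=2g^2\,T_1^3T_2^3\;s\,F_1(t)F_2(t)D(t)\; ,
\label{exch}
\end{equation}
where $F_{1,2}$ are the on--shell form factors of the colliding
particles and $D$ is the full propagator.
\end{itemize}

Hypothesis $(ii)$ holds whenever the new states consist of two
constituents, each in a $(2,1)$, $(1,2)$ or $(1,1)$, with any color and
$X$. One example is the one--loop effect of any number of such scalars
and fermions, with arbitrary masses and symmetric renormalizable
couplings. Another is a confining gauge theory of such constituents at
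leading order in $1/N$ \cite{witten}, for instance one with an
$SU(4)/Sp(4)$ composite Higgs boson \cite{cs}. Hypothesis $(iii)$ is the
one behind the sum rules of Ref.\ \cite{cr}. In a confining theory it is
the standard assumption that meson Regge intercepts lie below one.

Let $\Delta\cM(s)$ be the new physics part of a forward elastic
amplitude whose crossed channel is exotic. By $(ii)$ it has only a
right--hand cut, on which ${\rm Im}\,\Delta\cM=s\sigma$, with $\sigma$
the cross section into new states. The ratio $\Delta\cM/s$ tends to a
constant $c_0$ at $s=0$, fixed by Eq.\ (\ref{lag}), and to a constant
$c_\infty$ at infinity, fixed by Eq.\ (\ref{exch}). Cauchy's theorem
then gives
\begin{equation}
c_0-c_\infty=\langle\sigma\rangle\equiv
\frac1\pi\int\frac{ds}{s}\,\sigma(s)\;\ge\;0\; .
\label{master}
\end{equation}

To find $c_\infty$ we need Eq.\ (\ref{exch}) to first order in $t$. With
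$j_\nu=i(\Phi^\dagger\partial_\nu\Phi-\partial_\nu\Phi^\dagger\,\Phi)$,
the SM contains the vertex $-(g'/2)j_\nu B^\nu$, and $\cO_B$ contains
$-(g'/4)j_\nu\partial_\mu B^{\mu\nu}$. For a virtual boson
$\partial_\mu B^{\mu\nu}\to-tB^\nu$. Treating $\cO_W$ in the same way,
we find the isospin and hypercharge form factors of the doublet,
\begin{equation}
F_{L,R}(t)=1+r_{L,R}\,t/M_W^2\; .
\label{ffH}
\end{equation}
For a virtual field $w_\nu$ and two on--shell $W$ bosons, write
$D^\mu W_{\mu\nu}=-t\,w_\nu+J_\nu$, where $J$ is bilinear in the
on--shell fields. The Yang--Mills Lagrangian contains
$-t\,w^2/2+w\cdot J$, and the $\cW$ operator multiplies both terms by
$1+\cW t/M_W^2$. Thus
\begin{equation}
F_W(t)=1+\frac{\cW t}{M_W^2}\; ,\qquad
tD(t)=1-\frac{\cW t}{M_W^2}\; .
\label{ffW}
\end{equation}
The operator $\cO_{WWW}$ affects only the helicity flip vertex.

To find $c_0$ we integrate by parts,
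\begin{equation}
\cO_W\to-\tfrac12(\cO_{WW}+\cO_{BW})\,,\quad
\cO_B\to-\tfrac12(\cO_{BB}+\cO_{BW})\,.
\end{equation}
The omitted terms contain $D^\mu W_{\mu\nu}$ or
$\partial^\mu B_{\mu\nu}$. By the equations of motion, neither they nor
the $\cW$ and $\cY$ operators contribute to on--shell amplitudes with
four gauge bosons, or with two gauge bosons and two scalars. Apart from
$\cO_{WWW}$, the terms that we need are therefore
\begin{equation}
C_{WB}\,\Phi^\dagger\sigma^a\Phi\,W^a_{\mu\nu}B^{\mu\nu}
+C_{WW}\,\Phi^\dagger\Phi\,W^a_{\mu\nu}W^{a\mu\nu}\; ,
\label{contact}
\end{equation}
with
\begin{equation}
C_{WB}=\frac{gg'\Delta\kappa_\gamma}{4M_W^2}\,,\quad
C_{WW}=-\frac{g^2}{4\Lambda^2}\Bigl(f_{WW}-\frac{f_W}{2}\Bigr).
\label{CC}
\end{equation}

We first consider $W^+W^-\to W^+W^-$, whose crossed channel $W^+W^+$
lies in the $(5,1)$. We take the pair in one of the two $J_z=0$ states,
$S$ and $P$, with transverse polarization wave functions
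$\delta_{ij}/\sqrt2$ and $\epsilon_{ij}/\sqrt2$. A single helicity flip
changes $J_z$ and cannot contribute. Equations (\ref{exch}) and
(\ref{ffW}), with $T^3_1T^3_2=-1$, give for both states
\begin{equation}
c_\infty=-2g^2\cW/M_W^2\; .
\end{equation}

The constant $c_0$ follows from evaluating $\cO_{WWW}$ on a Yang--Mills
solution that describes two colliding plane waves. We use boldface for
isospin vectors and set
$\bm W_i=\bm a_i(x^0-x^3)+\bm b_i(x^0+x^3)$ for $i=1,2$. To quartic
order the $f_{WWW}$ term of Eq.\ (\ref{lag}) is
\begin{equation}
\frac{g\lambda_\gamma}{M_W^2}\Bigl[
\bm W_{03}\cdot(\partial_0\bm W_i\times\partial_3\bm W_i)
+\bm W_{12}\cdot(\partial_\alpha\bm W_1\times\partial^\alpha\bm W_2)
\Bigr].
\end{equation}
The two cross products equal $2\,\bm a_i'\times\bm b_i'$ and
$2\epsilon_{ij}\,\bm a_i'\times\bm b_j'$. For the parts of the field
strengths that are bilinear in $\bm a$ and $\bm b$, the Gauss law
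$\partial_3\bm W_{03}=g\,\bm W_i\times\partial_0\bm W_i$ gives
$\bm W_{03}=g\,\bm a_i\times\bm b_i$, while
$\bm W_{12}=-g\epsilon_{ij}\,\bm a_i\times\bm b_j$. The interaction
becomes
\begin{equation}
\frac{2g^2\lambda_\gamma}{M_W^2}
(\delta_{ij}\delta_{kl}-\epsilon_{ij}\epsilon_{kl})\,
(\bm a_i\times\bm b_j)\cdot(\bm a_k'\times\bm b_l')\; .
\label{quartic}
\end{equation}

The incoming particles carry the isospin vectors $\bm e=(1,i,0)/\sqrt2$
and $\bm e^*$. Since $\bm e\times\bm e=0$, one cross product in Eq.\
(\ref{quartic}) must absorb the incoming pair and the other must create
the outgoing pair, which can happen in two ways. Each has isospin factor
$1$, polarization factor $2$ and derivative factor $-s/4$. Hence
$c_0=\mp2g^2\lambda_\gamma/M_W^2$ for $S$ and $P$, and Eq.\
(\ref{master}) yields
\begin{equation}
\cW-\lambda_\gamma=\frac{M_W^2}{2g^2}\langle\sigma_S\rangle\; ,\qquad
\cW+\lambda_\gamma=\frac{M_W^2}{2g^2}\langle\sigma_P\rangle\; .
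\label{srW}
\end{equation}
Both right--hand sides are non--negative, which proves Eq.\
(\ref{res1}).

This argument did not use $SU_R(2)$. At one loop, or at leading order in
$1/N$, it also extends to constituents of any isospin. In those cases
$\cW$ and $\lambda_\gamma$ come from two and three currents attached to
a single constituent loop. A multiplet then contributes to both what a
doublet would, multiplied by the same positive ratio of Dynkin indices.

We turn to $\phi^+W^-\to\phi^+W^-$, whose crossed channel $\phi^+W^+$
lies in the $(4,2)$. The terms (\ref{contact}) and $\cO_{WWW}$ flip the
helicity of the vector boson, so $c_0=0$. Equations (\ref{exch}),
(\ref{ffH}) and (\ref{ffW}) give $c_\infty=-g^2r_L/M_W^2$, and Eq.\
(\ref{master}) becomes the Cabibbo--Radicati sum rule for the doublet.
By $(ii)$ only isospin $1/2$ is produced. Its weight is $2/3$ in
$\phi^+W^-$ and $1/3$ in $\phi^+W^3$. Repeating the argument for $R$, we
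have for either helicity
\begin{equation}
\langle\sigma(\phi^+W^3)\rangle=\frac{g^2r_L}{2M_W^2}\; ,\quad
\langle\sigma(\phi^+R^3)\rangle=\frac{g'^2r_R}{2M_W^2}\; .
\label{srH}
\end{equation}
In particular $r_{L,R}\ge0$.

We may replace $B$ by $R^3$ here and in the first term of Eq.\
(\ref{contact}). Indeed, two factors of $\Phi$ combine symmetrically
into $(1,1)+(3,3)$ and antisymmetrically into $(3,1)+(1,3)$. A
contribution of $X$ to the form factor would require an antisymmetric
$(1,1)$, and a contribution to $C_{WB}$ would require a symmetric
$(3,1)$.

Now let $A(s)$ be the amplitude for $\phi^+W^3\to\phi^+R^3$ at $u=0$,
where angular momentum conservation forces a helicity flip. The Born
terms vanish for a massless scalar, and at low energy Eq.\
(\ref{contact}) gives $|A|=|C_{WB}\,t|=|C_{WB}\,s|$. The left--hand cut
belongs to the channel $W^3R^3$, which is a pure $(3,3)$, so it is
absent. No gauge boson can be exchanged in the $u$ channel, so
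$A/s\to0$ at infinity.

On the right--hand cut, unitarity expresses the absorptive part of $A$
as the overlap of the states produced by $\phi^+W^3$ and by $\phi^+R^3$.
Its modulus is thus at most
$s\,[\sigma(\phi^+W^3)\,\sigma(\phi^+R^3)]^{1/2}$. The dispersion
relation for $A/s$ and the Cauchy--Schwarz inequality lead to
\begin{equation}
C_{WB}^2\le
\langle\sigma(\phi^+W^3)\rangle\,\langle\sigma(\phi^+R^3)\rangle\; .
\end{equation}
By Eqs.\ (\ref{CC}) and (\ref{srH}) this reads
$(\Delta\kappa_\gamma)^2\le4r_Lr_R$, which completes the proof of Eq.\
(\ref{res2}).

The last process is $W^+W^-\to\phi^+\phi^-$, with the vector bosons in
the state $S$ and the $\phi^+$ emitted along the $W^+$. The crossed
channel is again $\phi^+W^+$. The Born terms vanish and no gauge boson
is exchanged in the $t$ channel. At order $g^2$ the low energy amplitude
comes only from the second term of Eq.\ (\ref{contact}), which contains
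$-8C_{WW}|\phi^+|^2\,\bm a_i'\cdot\bm b_i'$ and gives
$2\sqrt2\,C_{WW}\,s$. The preceding argument now yields
\begin{equation}
8\,C_{WW}^2\le
\langle\sigma_S\rangle\,\langle\sigma(\phi^+\phi^-)\rangle\; .
\end{equation}
At order $g^0$ the elastic $\phi^+\phi^-$ amplitude is $\xi(s+t)/v^2$,
and its crossed channel $\phi^+\phi^+$ lies in the $(3,3)$. Therefore
$\langle\sigma(\phi^+\phi^-)\rangle=\xi/v^2$ \cite{ch}, and Eqs.\
(\ref{CC}) and (\ref{srW}) give Eq.\ (\ref{res3}).

Known one--loop results test the sum rules, including the terms at
infinity. For a scalar doublet of mass $m$, with $\beta^2=1-4m^2/s$, the
Born cross sections are $\sigma_S=g^4m^2\beta/(4\pi s^2)$ and
$\sigma_P=0$. For a Dirac doublet they are $\sigma_P=g^4\beta/(8\pi s)$
and $\sigma_S=\beta^2\sigma_P$. Equation (\ref{srW}) gives,
respectively,
\begin{equation}
\cW=-\lambda_\gamma=\frac{g^2M_W^2}{960\pi^2m^2}\; ,\quad
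\cW=4\lambda_\gamma=\frac{g^2M_W^2}{120\pi^2m^2}\; ,
\end{equation}
in agreement with direct matching \cite{hlm}. The scalar saturates Eq.\
(\ref{res1}).

For degenerate top squarks, the terms quadratic in the trilinear
coupling are $c_W=c_B=1/40$, $c_{WB}=1/30$ and $c_{GG}=-1/24$, in the
notation of Ref.\ \cite{stop} and in common units. The part
$-3Xc_{GG}=1/48$ of $c_{WB}$ is due to $X=1/6$. When the custodial
partner is added, this part cancels and the other terms are doubled.
Then $r_L=r_R\propto1/40$ and
$\Delta\kappa_\gamma\propto4(1/30-1/48)=1/20$, which saturates Eq.\
(\ref{res2}). The constants in Eqs.\ (\ref{res1}) and (\ref{res2}) are
therefore optimal. Hypothesis $(ii)$ cannot be dropped from Eq.\
(\ref{res2}), since a heavy $(2,2)$ scalar with only quartic couplings
can generate $f_{BW}$ while $f_W=f_B=0$.

To confront Eq.\ (\ref{res2}) with data, we use Eq.\ (\ref{dict}) to
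write it as
\begin{equation}
(\sqrt{r_L}-\sqrt{r_R})^2\le\hat S\le(\sqrt{r_L}+\sqrt{r_R})^2\; .
\label{triangle}
\end{equation}
If $f_{BW}=0$, as in Ref.\ \cite{source}, this forces $f_W=f_B$. The
HISZ relation \cite{hisz}, which was an assumption there, thus follows
from $(i)$--$(iii)$. For general $\hat S$, we combine Eq.\
(\ref{triangle}) with
$|\Delta\kappa_\gamma|\le2\sqrt{r_Lr_R}\le r_L+r_R
=\hat S-\Delta\kappa_\gamma$ and obtain
\begin{gather}
0\le r_R\le\bigl(\sqrt{r_L}+\sqrt{\hat S}\,\bigr)^2\; ,
\label{limB}\\
-2\sqrt{r_L}\,\bigl(\sqrt{r_L}+\sqrt{\hat S}\,\bigr)
\le\Delta\kappa_\gamma\le\hat S/2\; .
\label{limK}
\end{gather}
The poorly measured $f_B$ is now controlled by $\hat S$ and by $r_L$,
which governs $WH$ and $WZ$ production at high energy \cite{primaries}.

Our numerical inputs are all published results. With the prior
$\cW,\cY\ge0$, which holds in these theories, the CMS Drell--Yan
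analysis \cite{cmsdy} finds a 95\% credible region contained in
\begin{equation}
\cW<7.8\times10^{-5}\; ,\qquad \cY<7.6\times10^{-4}\; .
\end{equation}
Reference \cite{fit} finds, at 95\% CL, $v^2f_W/\Lambda^2>-0.079$ from
diboson data and $v^2f_{BW}/\Lambda^2>-0.018$ from precision data. It
trades the $\cW$ and $\cY$ operators for four--fermion operators, so its
$f_W$, $f_B$ and $f_{BW}$ measure $r_L-\cW$, $r_R-\cY$ and
$\hat S-\cW-\cY$. Allowing for the largest shifts, we have
\begin{equation}
r_L<4.3\times10^{-3}\; ,\qquad \hat S<2.8\times10^{-3}\; .
\end{equation}
Equations (\ref{res1}) and (\ref{limK}) then give
\begin{equation}
|\lambda_\gamma|<7.8\times10^{-5}\,,\quad
-0.016<\Delta\kappa_\gamma<0.0014\,.
\end{equation}

Table \ref{tab} compares the resulting ranges with those of Ref.\
\cite{fit}. They are narrower by factors of about 40 for $f_{WWW}$, 6
for $f_B$ and 3 for $f_W$. The newer one--parameter intervals of Ref.\
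\cite{cmswv} are not included in this comparison, and the gains relative
to them will be smaller. Any improvement in $f_W$ carries over to $f_B$,
however, since Eq.\ (\ref{limB}) implies
$\sqrt{-f_B}/\Lambda\le\sqrt{-f_W}/\Lambda+0.93$ TeV$^{-1}$.

For Eq.\ (\ref{res3}) we take $\xi<0.1$, that is $\kappa_V>0.95$, to be
compared with the measured $\kappa_V=1.035\pm0.031$ \cite{atlas}. Since
$\cW-\lambda_\gamma\le2\cW$,
\begin{equation}
|f_{WW}-f_W/2|/\Lambda^2<0.61\ {\rm TeV}^{-2}\; ,
\end{equation}
or $|C_{WW}|<0.065$ TeV$^{-2}$. The decay $H\to\gamma\gamma$ measures
only $f_{WW}+f_{BB}-f_{BW}$, and this limit closes the direction
$f_{WW}=-f_{BB}$ that it leaves open.

These limits are conditional on $(i)$--$(iii)$ and do not replace
model--independent ones. They refer to the new physics contributions at
dimension six and, like their inputs, assume that the new states lie
above the energies probed. They are the ranges implied when each input
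lies in its stated interval, rather than the outcome of a combined fit.
Only the limit on $\lambda_\gamma$ has a single input and inherits its
95\% credibility. That input benefits from a negative central value of
$\cW$ in the $\ell\nu$ channel. The one--parameter dilepton limit alone
\cite{cmsdy} gives $|\lambda_\gamma|<1.6\times10^{-4}$.

In conclusion, the assumption that the blind operators have equal
coefficients can be replaced by inequalities derived from the quantum
numbers and the high energy behavior of the new sector. In the theories
considered here, Drell--Yan data bound $\lambda_\gamma$ at the $10^{-4}$
level, $\hat S$ and $\Delta g_1^Z$ bound $\Delta\kappa_\gamma$, and
Drell--Yan data together with the Higgs couplings bound $C_{WW}$. An
observation of $|\lambda_\gamma|>\cW$, $\Delta g_1^Z>0$ or
$\Delta\kappa_\gamma>\hat S/2$ would exclude the whole class.

\begin{table}[t]
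\begin{ruledtabular}
\begin{tabular}{lcc}
 & Diboson fit \cite{fit} & With the sum rules\\
\hline
$f_{WWW}/\Lambda^2$ & $(-0.81,\;0.74)$ & $(-0.019,\;0.019)$\\
$f_W/\Lambda^2$ & $(-1.3,\;2.6)$ & $(-1.3,\;0]$\\
$f_B/\Lambda^2$ & $(-12,\;14)$ & $(-4.4,\;0]$\\
\hline
$10^3\,\lambda_\gamma$ & $(-3.3,\;3.1)$ & $(-0.078,\;0.078)$\\
$10^3\,\Delta\kappa_\gamma$ & $(-40,\;44)$ & $(-16,\;1.4)$\\
\end{tabular}
\end{ruledtabular}
\caption{Allowed ranges, with $f_i/\Lambda^2$ in TeV$^{-2}$. The middle
column is converted from the marginalized 95\% CL intervals of Ref.\
\cite{fit} that include squared dimension--6 terms. Its entry for
$\Delta\kappa_\gamma$ is estimated from the dominant coefficient $f_B$.
The change of basis between the columns shifts $f_W/\Lambda^2$ by less
than 0.03 and $f_B/\Lambda^2$ by less than 0.24. The last column assumes
$(i)$--$(iii)$.}
\label{tab}
\end{table}

\end{document}
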